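\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\td}{\tilde{\partial}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the structure theorem for\\ thick weakly distance-regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Wang proved that every commutative thick weakly distance-regular digraph has a thick weakly distance-regular subdigraph whose quotient lies in one of six explicit families. We give a short self-contained proof. Products of relations are treated as cosets, and one minimal circuit shows that a single type of arcs controls all the others. The subdigraph and the quotient are then read off from a formula for the distance.

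\medskip
\noindent {\em AMS classification:} 05E30

\noindent {\em Key words:} Weakly distance-regular digraph; thick; regular association scheme
\end{abstract}

\section{Introduction}

Throughout, digraphs are finite and strongly connected, without loops or multiple arcs. Write $\partial(u,v)$ for the distance from $u$ to $v$ in a digraph $\Gamma$, and call $(\partial(u,v),\partial(v,u))$ the \emph{two-way distance}. Let $\Gamma_{i,j}$ consist of the pairs of vertices at two-way distance $(i,j)$, and let $R$ be the set of all nonempty $\Gamma_{i,j}$. If $(V\Gamma,R)$ is an association scheme (see \cite{BI,Z}), then $\Gamma$ is \emph{weakly distance-regular}, and it is \emph{commutative} if this scheme is. For $x,y,z\in R$, we write $x^*$ for the transpose, $k_x$ for the valency and $p_{x,y}^z$ for the intersection numbers. The digraph is \emph{thick} if its scheme is regular, that is, if $p_{x,x}^z,p_{x,x^*}^z\in\{0,k_x\}$ for all $x$ and $z$.

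Weakly distance-regular digraphs go back to Wang and Suzuki \cite{WS}. Classifications are known for small valency \cite{WS,S,W,YLW1,YLW2} and for small intersection numbers \cite{S,YLW3}. Regular schemes were studied by Yoshikawa \cite{Y1,Y2}, and thick digraphs in \cite{reg,YW}.

Some more notation is needed for the theorem. For $E,F\subseteq R$, let $EF$ be the set of all $z$ with $p_{x,y}^z\neq0$ for some $x\in E$ and $y\in F$. A nonempty set $F$ is \emph{closed} if $F^*F\subseteq F$. The union of its members is then an equivalence relation, whose classes $F(v)$ we call \emph{$F$-classes}. The \emph{quotient} $\Gamma/F$ has these classes as vertices, with an arc from one class to another if $\Gamma$ has such an arc. Put $T=\{t\mid\Gamma_{1,t-1}\in R\}$. For $I\subseteq T$, let $F_I$ be the least closed set containing $\Gamma_{1,t-1}$ for all $t\in I$, and let $\Delta_I$ be the digraph which these relations induce on an $F_I$-class.

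\begin{thm}[Yang and Wang \cite{YW}]\label{main}
Let $\Gamma$ be a commutative thick weakly distance-regular digraph and $q=\max T$. There is a nonempty set $I\subseteq\{q-1,q\}$ such that $\Delta_{T\setminus I}$ is a thick weakly distance-regular digraph and $\Gamma/F_{T\setminus I}$ is isomorphic to $\Sigma$ or to the lexicographic product $\Sigma[\overline{K}_2]$, where $\Sigma$ is one of the following:
\begin{itemize}
\item[{\rm(i)}] $\Cay(\Z_p,\{1\})$ with $p\in\{q-1,q\}$;
\item[{\rm(ii)}] $\Cay(\Z_{2q-2},\{1,2\})$;
\item[{\rm(iii)}] $\Cay(\Z_{2^{\alpha+1}(q-1)}\times\Z_{2^{1-\alpha}},\{(2^\alpha+\beta,1),(2^\alpha-\beta,\alpha),(2^{\alpha+1},\alpha+1)\})$.
\end{itemize}
Here $\alpha=\beta=0$ if $4\mid q-1$, and otherwise $\alpha=-1$ and $\beta=\frac{q-1}{2\gcd(q-1,4)}$.
\end{thm}

These are the six families of \cite[Theorem 1.1]{YW}, listed in pairs and with $\alpha,\beta$ evaluated. The proof in \cite{YW}, the only one we know of, compares every pair of arc types by a long case analysis \cite[Sections 4 and 5]{YW}, and needs a second one for the subdigraph. We compare only one well-chosen type with the others, and reduce a minimal counterexample to a circuit with at most three types of arcs. This argument uses so little of weak distance-regularity that it applies to $\Delta_{T\setminus I}$ before that digraph is known to be weakly distance-regular, which disposes of the subdigraph as well.

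We use no result of \cite{YW}, but several ideas come from earlier work. Pure and mixed arcs were introduced in \cite{YLW3}. Theorem \ref{mixed} is a form of the characterization of mixed arcs in \cite{reg} and \cite[Theorem 3.1]{YW}, and Lemmas \ref{power} and \ref{square} have counterparts in \cite[Section 2]{YW}. The alternatives in Theorem \ref{leader} are those of \cite[Theorem 5.1]{YW}, which is also proved by considering a shortest circuit. The use of $\Gamma_{p,p}$ for the quotient is taken from \cite[Section 6.3]{YW}. Relations with $xx^*x=x$ are the difunctional relations of Riguet \cite{R}; see \cite{Y1,Y2} for their role in schemes.

Section 2 sets up the calculus of products, and Section 3 describes the shortest circuits through an arc. Section 4 finds the controlling type of arcs, Section 5 computes distances, and Section 6 proves Theorem \ref{main}.

\section{Basic properties}

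From now on, $\Gamma$ is as in Theorem \ref{main}. Members of $R$ are called \emph{relations}. We put $1=\Gamma_{0,0}$ and identify $x$ with $\{x\}$. The product of subsets of $R$ is associative and commutative, $(EF)^*=E^*F^*$, and $EF$ meets $G$ if and only if $E$ meets $F^*G$. By thickness, two neighbourhoods $x(u)$ and $x(v)$ are equal or disjoint, which means that $xx^*x=x$. So every product $U$ of relations satisfies $UU^*U=U$. Hence
\[K_U:=UU^*\ \text{ is closed, and }\ K_UU=U.\]

\begin{lemma}\label{calc}
Let $U$ be a product of relations and $x,y,z\in R$.
\begin{itemize}
\item[{\rm(i)}] If $z\in Uy$, then $Uy=K_Uz$. So $Uy$ and $Uz$ are equal or disjoint, and $U=K_U$ if $1\in U$.
\item[{\rm(ii)}] We have $x\in xy$ if and only if $y\in K_x$, and then $xy=x$. If $x\neq1$, then $x\notin K_x$. If $xy$ meets $x^2$, then $y=x$.
\item[{\rm(iii)}] If $x\in y^2$, then $y^2=K_yx$, $K_x\subseteq K_y$, $y^3=xy$ and $xy^*=y$.
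\item[{\rm(iv)}] If $z\in xy$ and $zx$ meets $zy$, then $x=y$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $y\in U^*z$, so $Uy\subseteq K_Uz\subseteq K_UUy=Uy$. Parts (ii) and (iii) follow at once from (i) and $K_xx=x$. In (iv), $x\in K_zy\subseteq K_xK_yy=K_xy$, so $y\in K_xx=x$.
\end{proof}

We use (i)--(iii) freely.

\begin{lemma}\label{index}
Let $M\subseteq N$ be closed and $z\in R$.
\begin{itemize}
\item[{\rm(i)}] If $K_z\subseteq M$, then $z$ induces a permutation of the $M$-classes.
\item[{\rm(ii)}] If $N\setminus M=zM$, then every $N$-class consists of two $M$-classes.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $z^*Mz=M$, the relation $z$ maps each class into a single class, and $z^*$ gives the inverse map. (ii) As $z^*K_z=z^*$ is not in $M$, the set $K_z\subseteq N$ misses $zM$. So $K_z\subseteq M$, and (i) applies.
\end{proof}

For $t\in T$, we call $a_t=\Gamma_{1,t-1}$ the \emph{letter} of \emph{type} $t$; the type of a letter $a$ is written $t(a)$. A \emph{word} is a monomial in commuting letters, and its \emph{length} is its degree. A word \emph{passes through} the words which divide it, and it \emph{contains} the relations in the product of its letters. An equation which spells out a named word, such as $W=ab^2$, is one of monomials; other equations are between subsets of $R$.

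Let $|x|$ be the least length of a word containing $x$, and put $\td(x)=(|x|,|x^*|)$. Then $\td(\Gamma_{i,j})=(i,j)$, so \emph{a relation $x$ is determined by $\td(x)$}.

A \emph{circuit} is a word containing $1$. Let $\rho(U)$ be the least length of a circuit through the word $U$. It equals the length of $U$ plus $\min_{x\in U}|x^*|$, and in particular $\rho(a)=t(a)$ for a letter $a$. If $UV$ is a circuit, then there is $x\in U$ with $x^*\in V$, which we call a \emph{chord} of $U$. Replacing $U$ by a word containing $x$, or $V$ by a word containing $x^*$, gives another circuit. A letter $a$ of type $t$ is \emph{pure} if $a^t$ is the only circuit of length $t$ through $a$, and \emph{mixed} otherwise. A letter of type $2$ is pure.

\begin{lemma}\label{power}
If $a$ has type $t$ and $a^t$ is a circuit, then $a^t=K_a$, and $a^i=\Gamma_{i,t-i}$ for $0<i<t$.
\end{lemma}
\begin{proof}
We have $a^t=K_a$, and hence $(a^i)^*=(a^i)^*a^t=a^{t-i}$. So $|x|\leq i$ and $|x^*|\leq t-i$ for $x\in a^i$. Both are equalities because $\rho(a)=t$.
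\end{proof}

\section{Characterization of mixed arcs}

This section determines all shortest circuits through a letter.

\begin{thm}\label{mixed}
Let $a$ have type $t$, and let $W$ be a circuit of length $t$ through $a$, other than $a^t$. Then $t-1\in T$, the letter $c=a_{t-1}$ is pure, and one of the following holds:
\[{\rm(C)}\quad W=a^2c^{t-2}\text{ and }c\in a^2;\qquad\qquad{\rm(D)}\quad W=ac^{t-1}\text{ and }a\in K_c.\]
\end{thm}

The proof is by induction and uses the next lemma for smaller types. Afterwards, the lemma is available for all letters of type at least $3$.

\begin{lemma}\label{square}
Let $b$ have type $s\geq3$, and suppose that Theorem \ref{mixed} holds for $b$.
\begin{itemize}
\item[{\rm(i)}] If $W$ is a circuit of length $s$ through $b$, other than $b^s$, then the set $b^s$ lies in a word of length $s-1$ in the letters of $W$.
\item[{\rm(ii)}] Either $b^s$ is a circuit and $b^2=\Gamma_{2,s-2}$, or $b^2\subseteq\{a_{s-1},\Gamma_{2,s-1}\}$.
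\end{itemize}
\end{lemma}
\begin{proof}
Put $c=a_{s-1}$. (i) In case (C), $b^s=b^{s-2}c$. In case (D), $b^s\subseteq K_c=c^{s-1}$.

(ii) By Lemma \ref{power}, we may assume that $b^s$ is not a circuit. Then $(b^2)^*=K_bc^*=b^2c^{s-3}$ in case (C), and $(b^2)^*\subseteq c^{s-1}$ in case (D). So $s-2\leq|y^*|\leq s-1$ for $y\in b^2$. If $|y^*|=s-2$, then $y$ is a chord of $b^2$ in a circuit of length $s$. This circuit is $b^2c^{s-2}$, so $y=c$. If $|y^*|=s-1$, then $y=\Gamma_{2,s-1}$ because $b\notin b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $t\geq3$, and assume the theorem for smaller types. Put $e=\Gamma_{1,t-2}$ and $x=\Gamma_{2,t-2}$; either may be absent from $R$. Since $\rho(a)=t$, the following holds for every letter $b$:
\begin{equation}\label{star}
\text{if a circuit of length $t$ passes through $ab$, then $b\notin K_a$ and each chord of $ab$ is $e$ or $x$.}
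\end{equation}

\textbf{Step 1.} \emph{$W=abV$ for a letter $b$ with $e\in ab$ and $e^*\in V$.}

Otherwise $x\in ab$ for every letter $b$ of $W/a$, so these products $ab$ coincide. Then no such $b$ equals $a$, as $W$ is not $a^t$. Fix one of them, of type $s<t$. Now $ab^{t-1}$ is a circuit, so $a^*\in b^{t-1}$. As $|a^*|=t-1$, Lemma \ref{square} (i) shows that $b$ is pure, and $b^{s+1}=b$ forces $s=t-1$. Thus $b=e$ and $a\in K_e$. So $ab=e$, contrary to $x\in ab$.

\textbf{Step 2.} \emph{$e$ is pure.}

Suppose not. Then $t\geq4$, the letter $f=a_{t-2}$ is pure, and either (C) $f\in e^2$ and $abef^{t-3}$ is a circuit, or (D) $e\in K_f$ and $abf^{t-2}$ is a circuit. The set $ef^*$ equals $e^*$ or $f^*$, respectively, so it does not contain $a$. Hence $e\notin af$, and $x\in af$ by \eqref{star}. It follows that $x\notin K_f$, as $a\neq f^*$. Also $a\notin K_f=f^{t-2}$, as $|a^*|=t-1$. In case (D), $e^2\subseteq K_f$ contains neither $f$ nor $x$, so $e^{t-1}$ is a circuit by Lemma \ref{square} (ii), and so is $abe^{t-2}$. In both cases, therefore, \eqref{star} applies to $ae$ as well as to $af$.

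Suppose $x\in ae$. Then $ae=af$. In case (C) this gives $e\in K_ae^2$, so $e\in K_a$. In case (D) it gives $f\in K_aK_f$, so $f\in K_a$. Both contradict \eqref{star}.

Hence $e\in ae$, that is, $a\in K_e$. This excludes (D), where $K_e\subseteq K_f$. In case (C), both $af$ and $a^*f$ lie in $K_ef=e^2\subseteq\{f,x\}$ and do not contain $f$. So $af=a^*f$, and $a^2$ meets $K_f$. Thus $a^2$ has a chord in $K_f$ in the circuit $a^2f^{t-2}$. This contradicts \eqref{star}, since $x\notin K_f$ and $e\notin K_e\supseteq K_f$.

\textbf{Step 3.} As $eV$ is a circuit of length $t-1$, we now have $W=abe^{t-2}$. If $b=a$ or $b=e$, then (C) or (D) holds, respectively. Suppose $b\notin\{a,e\}$. Then $a\notin K_e$, since $b\in a^*e$. So $x\in ae$ by \eqref{star}. A chord $y$ of $be$ in $W$ has $|y|=2$ because $\rho(a)=t$, and $|y^*|=t-2$ because $e$ is pure. Hence $x\in ae\cap be$, and Lemma \ref{calc} (iv) gives $a=b$, a contradiction.
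\end{proof}

\section{Relationship between different types of arcs}

Let $J$ be a set of letters. The words over $J$ together form the closed set $F_J$ generated by $J$, since the transpose of a letter lies in one of its powers. Define $|x|_J$, $\td_J(x)$, $\rho_J(U)$ and \emph{$J$-pure} as in Section 2, using only words over $J$; here $|x|_J=\infty$ for $x\notin F_J$. We call $J$ \emph{admissible} if the following hold for some $n\in\{2,3,\ldots,\infty\}$:
\begin{itemize}
\item[(A1)] $\rho_J(b)=t(b)\leq n+1$ and $t(b)\neq n$ for all $b\in J$;
\item[(A2)] $|x|=|x|_J$ whenever $|x|_J\leq n$;
\item[(A3)] $\rho(bb')=\min\{\rho_J(bb'),n+3\}$ for all $b,b'\in J$.
\end{itemize}
The set of all letters is admissible with $n=\infty$, and on a first reading one may think of this case only. Conditions (A2) and (A3) are used through two consequences:
\begin{itemize}
\item[(E1)] If $\td_J(x)=(i,j)$ with $i,j\leq n$, then $x=\Gamma_{i,j}$.
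\item[(E2)] Let $U,U'$ be words of length $2$ over $J$ with $\rho_J(U)=\rho_J(U')$. If $|x|_J=2$ for all $x\in U\cup U'$, then $U$ meets $U'$, since both contain $\Gamma_{2,\rho(U)-2}$.
\end{itemize}

The aim of this section is the following result.

\begin{thm}\label{leader}
Every nonempty admissible set $J$ has a $J$-pure letter $c$ such that each other letter $b\in J$ has type at most $t(c)+1$ and satisfies $c\in b^2$ or $cb=cb^*$.
\end{thm}

In Sections 4 and 5, $J$ is a nonempty admissible set and all words are over $J$. Let $r$ be the largest type in $J$. If $f=a_{r-1}$ is a $J$-pure letter of $J$ with $f\in a_r^2$ or $fa_r=fa_r^*$, put $c=f$. Otherwise put $c=a_r$, which is then $J$-pure by Theorem \ref{mixed}. Write
\begin{gather*}
p=t(c),\qquad K=K_c=c^p,\qquad A=\{c\}\cup\{b\in J\mid c\in b^2\},\\
S=\{b\in J\setminus\{c\}\mid cb=cb^*\},\qquad L=KF_S.
\end{gather*}
Note that $cb=cb^*$ if and only if $b^2$ meets $K$, and that this holds for $b\in K$ and for $b=a_2$. We must show that $J=A\cup S$. We begin with three lemmas on $A\cup S$, in which $a$ always denotes a letter of $A$ other than $c$, if there is one.

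\begin{lemma}\label{partner}
\begin{itemize}
\item[{\rm(i)}] We have $a=a_{p+1}$ and $a\notin S$.
\item[{\rm(ii)}] If $z\in K_a\setminus K$, then $cz=\Gamma_{2,p}$. Every letter of $J$ in $K_a$ belongs to $S$.
\item[{\rm(iii)}] If $b$ is a letter of type less than $p$, then $ab$ and $cb$ are disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
If $t(a)=2$, then $ca^2$ is a circuit and $p=3$, contrary to $J$-purity. So Lemma \ref{square} (ii) gives $t(a)=p+1$ and $K_ac=a^2\subseteq\{c,\Gamma_{2,p}\}$. As $a\neq a^*$, the set $a^2$ misses $K_a\supseteq K$. Hence $a\notin S$ and $c\notin K_a$, and (i) and (ii) follow. If $ab$ meets $cb$, then $K_b$ meets $ca^*=a$. Since $K_b$ lies in every circuit through $b$, we get $p=|a^*|\leq t(b)$. This proves (iii).
\end{proof}

\begin{lemma}\label{small}
Let $d\in S\setminus K$.
\begin{itemize}
\item[{\rm(i)}] We have $\rho_J(cd)=p+2$, and $\td_J(x)=(2,p)$ for all $x\in cd$. The set $Kd=Kd^*$ does not depend on $d$.
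\item[{\rm(ii)}] If $K_a\neq K$, then $L=K_a=K\cup Kd$. If $d\notin K_a$, then $K_a=K$ and $\rho_J(ad)\geq p+3$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By $J$-purity, $\rho_J(cd)>p$. Suppose that a circuit $W$ of length $p+1$ passes through $cd$, and let $b\neq c$ occur in $W$. Then $b\notin K$, for otherwise deleting $b$ leaves $c^p$, and $b=d$. A chord $y$ of $cb$ therefore differs from $c$ and has $|y^*|_J=p-1$, so $y=\Gamma_{2,p-1}$. Thus $cb=cd$ for all such $b$, and we may take $W=c^id^k$ with $i,k\geq1$. As $cd^3=cd$, we have $k\leq2$. But $k=1$ gives $d\in K$ and $k=2$ gives $c\in d^2$, and both are impossible.

Since $(cd)^*=c^{p-1}d$, it follows that $\rho_J(cd)=p+2$ and that $\td_J=(2,p)$ on $cd$. By (E2), $cd$ does not depend on $d$, and hence neither does $Kd$.

(ii) Here $p<n$ by (A1), so $cd=\Gamma_{2,p}$. If $K_a\neq K$, then $K_a=K\cup Kd$ by Lemma \ref{partner} (ii), and this closed set is $L$. So $d\notin K_a$ forces $K_a=K$. By Theorem \ref{mixed}, $\rho_J(ad)\geq p+2$. If equality holds, then a chord of $ad$ in a shortest circuit differs from $a$, so it is $\Gamma_{2,p}=cd$. This contradicts Lemma \ref{partner} (iii).
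\end{proof}

Suppose that $g\in A$ occurs in a word. The following \emph{reductions} preserve the product and do not increase the length. We may delete the letters of $S\cap K_g$, replace all other letters of $S$ by a fixed $d\in S\setminus K_g$, and use
\[gd^3=gd,\qquad c^{p+1}=c,\qquad a^3=ac,\qquad ac^p=a.\]
If both $a$ and some $d\in S\setminus K_a$ occur, then we may also use $a^2=c$, by Lemma \ref{small} (ii).

Give $c$ \emph{weight} $1$, give $a$ weight $1/2$, and give the letters of $S$ weight $0$. The weight of a word is the sum of the weights of its letters. Reductions preserve it modulo $p$.

\begin{lemma}\label{weight}
If a word over $A\cup S$ meets $L$, then its weight is a multiple of $p$.
\end{lemma}
\begin{proof}
Multiplying by $c^p$ and a word over $S$, we may assume that the word is a circuit. Suppose that its weight is not a multiple of $p$. Let $g=a$ if $a$ occurs, and $g=c$ otherwise. The circuit reduces to $Ud^j$ with $j\leq2$, where either $U=c^i$ with $0<i<p$, or $U=a^lc^i$ with $l\in\{1,2\}$, $i<p$ and $(l,i)\neq(2,p-1)$. So $U$ has length less than $t(g)$. This contradicts $\rho(g)=t(g)$ if $j=0$, and Lemma \ref{small} if $j>0$.
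\end{proof}

\begin{proof}[Proof of Theorem \ref{leader}]
Call the letters of $J\setminus(A\cup S)$ \emph{foreign}, and suppose that there is one. By the choice of $c$, foreign letters have types between $3$ and $p-1$, so $p\geq4$. Let $W$ be a shortest circuit through both a letter of $A$ and a foreign letter, and let $m$ be its length. For a foreign letter $b$, (A1) gives $m\leq p+t(b)\leq2n$.

\textbf{Step 1.} \emph{If $g\in A$ and $b$ is foreign, then $\rho_J(gb)>t(g)$, and $|y|_J=2$ for all $y\in gb$.}

The inequality holds by $J$-purity if $g=c$, and by Theorem \ref{mixed} if $g=a$. Hence $|y^*|_J\geq t(g)-1$. Suppose that $y$ is a letter of $J$. Then $t(y)\geq t(g)$, and $y\neq g$ because $b\notin K_g$. So $g=c$, $y=a_{p+1}\in A\cup S$ and $b^*\in cy^*$. If $y\in A$, then $b^*=y$, contrary to $t(b)\geq3$. If $y\in S$, then $cby$ is a circuit, contrary to $p\geq4$.

\textbf{Step 2.} \emph{We may take $W=c^ib^kd^j$, where $b$ is foreign, $d\in S\setminus K$, and}
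\[1\leq i\leq p,\qquad 1\leq k\leq t(b)\leq p-1,\qquad 0\leq j\leq2.\]
\emph{Moreover $m\geq p+1$, and $m\geq p+3$ if $j>0$.}

If $g\in A$ and a foreign letter $b$ occur in $W$, then $\rho_J(gb)=m$. By Step 1 and (E2), any two such products $gb$ meet. So only one letter $g$ of $A$ occurs, by Lemma \ref{partner} (iii), and we may replace all foreign letters by one of them. After reductions, $W=g^ib^kd^j$ with $j\leq2$ and $d\in S\setminus K_g$. Put $s=t(b)$. If $b$ is $J$-pure, then $b^{s+1}=b$, and otherwise Lemma \ref{square} (i) applies. In either case the minimality of $m$ gives $k\leq s$.

Suppose $g=a$. As $W$ cannot be shortened by reductions, $i\leq2$, and $i=1$ if $j>0$. So $m\leq p+1$ if $j=0$, contrary to Step 1, and $m\leq p+2$ if $j>0$, contrary to Lemma \ref{small} (ii). Thus $g=c$, $i\leq p$ and $m\geq p+1$. If $j>0$, then $m\geq\rho_J(cd)=p+2$. Equality would give $cb=cd$ by (E2), and so $b\in S$.

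\textbf{Step 3.} \emph{If $W=c^2b^2E$ and the letter $f$ occurs in $E$, then $c^2b^2f^{m-4}$ is a circuit.}

Let $f'\neq f$ also occur in $E$, so that $m\geq6$. Write $W=Uff'V$, where $U$ and $V$ both pass through $cb$, and $Uf$ has length $\lfloor m/2\rfloor$. By the minimality of $m$, a chord of $Uf$ and a chord of $Uf'$ both have $\td_J=(\lfloor m/2\rfloor,\lceil m/2\rceil)$. As $m\leq2n$, they are the same relation $y$ by (E1). Then $y\in Uf$ and $y^*\in fV$, so $Uf^2V$ is a circuit. Now repeat the argument.

\medskip
We obtain a contradiction in each of the following four cases.

\textbf{Case 1.} $i\geq3$ and $k\geq2$.

By Step 3, $c^{m-2}b^2$ is a circuit, and $m-2\in\{p-1,p\}$ by minimality. So $c\in b^2$, or $b^2$ meets $K$. In neither case is $b$ foreign.

\textbf{Case 2.} $i\geq3$ and $k=1$.

If $j=0$, then $W=c^pb$ and $b\in K$. So $j>0$, and $W=c^pbd^2$ by Step 2. For $0<h<p$, let $y_h$ be a chord of $c^hb$. By minimality, $|y_h^*|_J=p+2-h$. Suppose that a word $U$ of length at most $h$ contains $y_h$. Then the shorter circuit $Uc^{p-h}d^2$ has no foreign letter, so $U=c^h$ by Lemma \ref{weight}. Thus $c^h$ meets $c^hb$, and $b\in K$, which is false. Hence $\td_J(y_h)=(h+1,p+2-h)$. Take $h=\lfloor(p+1)/2\rfloor$ and $h'=p+1-h$. Then $y_h=y_{h'}^*$ by (E1), since $h'+1=\lceil m/2\rceil\leq n$. So $1\in c^{p+1}b^2=cb^2$, contrary to $p\geq4$.

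\textbf{Case 3.} $i\leq2$ and $j>0$.

By Step 2, $W=c^2b^{p-1}d^2$. By Step 3, $c^2b^{p+1}$ is also a circuit of length $m$, which violates the bound on $k$.

\textbf{Case 4.} $i\leq2$ and $j=0$.

By Step 2, $W=c^2b^{p-1}$ and $t(b)=p-1$. The letter $b$ is $J$-pure, for otherwise Lemma \ref{square} (i) gives a circuit of length $p$ through $c$ other than $c^p$. So the single relation $c^2$ lies in $K_b=b^{p-1}$. Hence $bc=bc^*$ and $K=c^2(c^2)^*\subseteq K_b$. If $p$ were the largest type in $J$, we would have chosen $b$ instead of $c$. Therefore $e=a_{p+1}$ belongs to $A\cup S$. If $e\in S$, then $e^2$ meets $K_b$, so $e^2b^{p-1}$ is a circuit, contrary to Theorem \ref{mixed}. If $e=a$, then a chord of $ca$ in $a^2c^{p-1}$ and a chord of $cb$ in $W$ both equal $\Gamma_{2,p-1}$. So $b\in Ka=a$, a contradiction.
\end{proof}

\section{The two-way distance}

We keep the notation of Section 4, and now know that $J=A\cup S$. For $y\in L$, let $\delta(y)$ be the least length of a word $V$ over $S$ with $y\in KV$. If $S\subseteq K$, then $L=K$ and $\delta=0$. Otherwise fix $d\in S\setminus K$. By Lemma \ref{small} (i), $y\in Kd^{\delta(y)}$ and $\delta(y)=\delta(y^*)\leq2$.

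\begin{prop}\label{dist}
Let $y,z\in L$.
\begin{itemize}
\item[{\rm(i)}] $|y|_J=\min\{|y|_S,\,p+\delta(y)\}$.
\item[{\rm(ii)}] If $A=\{c\}$, $0<i<p$ and $x\in c^iy$, then $\td_J(x)=(i+\delta(y),\,p-i+\delta(y))$.
\item[{\rm(iii)}] $|x|_J\leq p+2$ for all $x\in F_J$.
\item[{\rm(iv)}] $\delta(y)=\delta(z)$ if and only if $Ky=Kz$.
\end{itemize}
\end{prop}
\begin{proof}
Let $0<i\leq p$ and $x\in c^iy$. Then $x\in c^id^{\delta(y)}$. Conversely, suppose $x\in c^hV$ with $V$ over $S$. Then $y\in c^{h+p-i}V$. So $h\equiv i\pmod p$ by Lemma \ref{weight}, and $V$ has length at least $\delta(y)$. Since $x^*\in c^{p-i}y^*$, this proves (ii). Taking $i=p$ and $x=y$, it also proves (i), except for words in which $a$ occurs.

So suppose $y\in a^lc^hV$ with $l>0$ and $V$ over $S$. By Lemma \ref{weight}, $l+h\geq p+1$ and $y\in K_aV$. If $K_a=K$, then $V$ has length at least $\delta(y)$. If $K_a\neq K$, then $\delta(y)\leq1$ by Lemma \ref{small} (ii). In both cases the word has length at least $p+\delta(y)$.

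(iii) For $x\in L$, use (i). Any other $x$ lies in a word through a letter of $A$, and the reductions bring this word to length at most $p+2$.

(iv) Only the case $\delta(y)=\delta(z)=2$ needs proof. It suffices to show that at most one $x\in d^2$ has $\delta(x)=2$. If $t(d)\geq3$, then $d^2$ has at most two members by Lemma \ref{square} (ii), and one of them is in $K$. If $t(d)=2$, then $x^*\in d^2$ too, so $\td_J(x)=(2,2)$ by (i), and $x=\Gamma_{2,2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Apply Sections 4 and 5 to the set of all letters, and let $c,p,K,A,S,L,\delta$ refer to this set. Let $I$ be the set of types in $A$. By Theorem \ref{leader} and Lemma \ref{partner} (i), either $I=\{p\}$ with $p\in\{q-1,q\}$, or $I=\{p,p+1\}=\{q-1,q\}$. Put $F=F_S=F_{T\setminus I}$. Theorem \ref{main} follows from Propositions \ref{sub} and \ref{quot} below.

\subsection{Subdigraphs}

\begin{prop}\label{sub}
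The digraph $\Delta_{T\setminus I}$ is thick and weakly distance-regular.
\end{prop}

The two-way distance in $\Delta_{T\setminus I}$ of a pair in $x\in F$ is $\td_S(x)$. So it suffices to show that $\td_S(x)$ determines $x$: the scheme of $\Delta_{T\setminus I}$ is then the restriction of that of $\Gamma$, which is regular. By Proposition \ref{dist} (i),
\begin{equation}\label{formula}
|x|=\min\{|x|_J,\,p+\delta(x)\}\qquad(x\in F_J)
\end{equation}
holds for $J=S$. As $\delta(x)=\delta(x^*)$, it is therefore enough to prove:
\begin{equation}\label{goal}
\text{among the $x\in F$ with $|x|_S>p$, the pair $\td_S(x)$ determines $\delta(x)$.}
\end{equation}

This is trivial if $S\subseteq K$. So assume that there is $d\in S\setminus K$. By Lemmas \ref{small} (i) and \ref{weight},
\[\Gamma_{2,p}=cd\notin L.\]
Let $S_0$ be the set of all letters of type less than $p$. Then $S=S_0$, or $S=S_0\cup\{e\}$ with $e=a_{p+1}$. In the second case $e^2$ meets $K$, so Lemma \ref{square} (ii) shows that $e^{p+1}$ is a circuit and $e^2=\Gamma_{2,p-1}$. Note also that if $b\in S$ and $b^2$ is a single relation, then $K_b=b^2(b^2)^*\subseteq K$. We need two lemmas.

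\begin{lemma}\label{adm}
If $J\in\{S,S_0\}$ satisfies \eqref{formula}, then $J$ is admissible with $n=p$.
\end{lemma}
\begin{proof}
A shortest circuit through a letter of $S_0$ is over $S_0$, and $e^{p+1}$ is a circuit if $e\in J$. This gives (A1), and (A2) is immediate. For $b,b'\in J$, \eqref{formula} gives
\[\rho(bb')=\min\Big\{\rho_J(bb'),\ p+2+\min_{x\in bb'}\delta(x)\Big\}.\]
If exactly one of $b,b'$ lies in $K$, then $\delta=1$ on $bb'$, and (A3) holds. Otherwise $Kb'=Kb^*$, so there is $x\in bb'\cap K$, and $|x^*|\leq p$. Since $x\neq\Gamma_{2,p}$, either $|x^*|<p$, or $x$ is a letter of type $p+1$, which lies in $J$ by \eqref{formula}. In both cases $|x^*|_J\leq p$, by \eqref{formula} and (A1) respectively. So $\rho_J(bb')\leq p+2$, and (A3) holds again.
\end{proof}

\begin{lemma}\label{far}
Suppose that $S_0$ satisfies \eqref{formula} and that $X=\{x\in F_{S_0}\mid|x|_{S_0}>p\}$ is nonempty. Then $\delta$ is constant on $X$, and $\Gamma_{2,p-1}\in F_{S_0}$.
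\end{lemma}
\begin{proof}
By Lemma \ref{adm}, Sections 4 and 5 apply to $S_0$; mark the resulting objects by primes. Proposition \ref{dist} (iii) forces $p'=p-1$, and so $A'=\{c'\}$. By parts (i) and (ii), every $x\in X$ lies in $L'$ and has $\delta'(x)=2$. So $K'x$ does not depend on $x\in X$, by part (iv), and there is $d'\in S'\setminus K'$. Hence $p'\geq3$, so $c'^{\,2}$ is a single relation and $K'\subseteq K$. Thus $\delta$ is constant on $X$. Finally, $c'd'=\Gamma_{2,p-1}$ by Lemma \ref{small} (i) and (E1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
If $S=S_0$, then \eqref{goal} follows from Lemma \ref{far}. Let $S=S_0\cup\{e\}$. By Lemma \ref{adm}, Sections 4 and 5 apply to $S$; now let primes refer to this set. As $c\notin S$, we have $c'=e$, $p'=p+1$, $A'=\{e\}$ and $S'=S_0$. Since $K'\subseteq K$, we have $\delta\leq\delta'$ on $L'$. So Proposition \ref{dist} (i) for $S$, substituted into \eqref{formula}, shows that $S_0$ satisfies \eqref{formula}. By Lemma \ref{weight}, $\Gamma_{2,p-1}=e^2\notin L'$. Hence $|x|_{S_0}\leq p$ for all $x\in F_{S_0}$, by Lemma \ref{far}.

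Let $x\in F$ with $|x|_S>p$. Write $x\in e^iy$ with $0\leq i\leq p$ and $y\in L'$, and put $j=\delta'(y)$. By Proposition \ref{dist} (iv), the pair $(i,j)$ determines $e^iK'y=K'x$, and therefore $\delta(x)$. If $i=0$, then $x\notin F_{S_0}$ by the last paragraph. So Proposition \ref{dist} (i) and (ii) give
\[\td_S(x)=\begin{cases}(i+j,\ p+1-i+j)&\text{if }i>0,\\(p+1+j,\ p+1+j)&\text{if }i=0.\end{cases}\]
As $j\leq2$, distinct pairs $(i,j)$ give distinct values, except for the pairs $(2,2)$ and $(0,0)$ when $p=3$. But if $p=3$ and $j=2$, then $S_0=\{a_2\}$ and some $z\in a_2^2$ has $\delta'(z)=2$. Then $z=\Gamma_{2,2}$, as in the proof of Proposition \ref{dist} (iv), contrary to $\Gamma_{2,p-1}\notin L'$. This proves \eqref{goal}.
\end{proof}

\subsection{Quotient digraphs}

\begin{prop}\label{quot}
The digraph $\Sigma=\Gamma/L$ is isomorphic to one of those in Theorem \ref{main} {\rm(i)--(iii)}, and $\Gamma/F$ is isomorphic to $\Sigma$ or $\Sigma[\overline{K}_2]$.
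\end{prop}
\begin{proof}
By Proposition \ref{dist} (i), the only possible member of $K\setminus F$ is $\Gamma_{p,p}$. So $L=F$ or $L\setminus F=\Gamma_{p,p}F$, and by Lemma \ref{index} (ii) each $L$-class consists of one or two $F$-classes, accordingly. Arcs between distinct $F$-classes come from the letters $g\in A$, and these satisfy $g\notin L$ and $gF=gKF=gL$. Hence $\Gamma/F$ is $\Sigma$ or $\Sigma[\overline{K}_2]$. To identify $\Sigma$, we use Lemma \ref{index} (i), and Lemma \ref{weight} for the lengths of the cycles.

\textbf{Case 1.} $A=\{c\}$.

Here $c$ permutes the $L$-classes in one cycle of length $p$, so $\Sigma$ is the digraph in (i).

\textbf{Case 2.} $A=\{c,a\}$ and $K_a\subseteq L$.

Here $a$ permutes the $L$-classes in one cycle of length $2p=2q-2$, and $c\in a^2$ induces the square of this permutation. So $\Sigma$ is the digraph in (ii).

\textbf{Case 3.} $A=\{c,a\}$ and $K_a\not\subseteq L$.

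By Lemma \ref{small} (ii), $S\subseteq K$ and $L=K$. By Lemma \ref{partner} (ii), $K_a\setminus K=zK$ for some $z$, so each $K_a$-class consists of two $K$-classes. Thus the vertices of $\Sigma$ fall into pairs $P_i$ ($i\in\Z_{2p}$), and $a$ gives all four arcs from $P_i$ to $P_{i+1}$. The remaining arcs, given by $c$, form a permutation which maps $P_i$ to $P_{i+2}$ and has all cycles of length $p$. This description determines $\Sigma$ up to isomorphism, as the cycles can be used to label the two vertices of each pair.

Let $g_1,g_2,g_3$ be the three elements listed in (iii), in a group of order $4p$. For both values of $\alpha$, the elements $g_1$ and $g_3$ generate the group, $g_3=g_1+g_2$ has order $p$, and $g_1-g_2=(2\beta,1-\alpha)$ has order $2$. So the digraph in (iii) fits the same description, with $P_i=ig_1+\langle g_1-g_2\rangle$.
\end{proof}

\end{document}
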